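\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mainprop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\newcommand{\cmp}{\operatorname{cmp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\NC}{\mathrm{NC}^1}
\newcommand{\TC}{\mathrm{TC}^0}
\newcommand{\AC}{\mathrm{AC}^0}
\newcommand{\bu}{\mathord{\bullet}}

\begin{document}

\begin{center}\large CENTRAL DUPLICATION AND ORDINALS\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
\textbf{Abstract.} The word problem of the identity $x(yz)=(xy)(yz)$, for which Dehornoy gave a primitive recursive algorithm, is shown to be solvable in linear time and to be $\NC$-complete. The uniform word problem for finitely presented systems is P-complete. The free systems of all ranks are realized by transfinite words; in rank~$1$, one obtains the ordinal $\varepsilon_0$ with the operation $\alpha+\omega^\beta$.

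\medskip\noindent Key words: word problem, free algebras, ordinal notations, circuit complexity.

\medskip\noindent MSC 2020: 03D40, 08A50, 08B20, 20N02, 68Q17.
\end{quote}
\bigskip

\noindent Once the word problem of an identity is known to be decidable, one wishes to know how hard it really is, whether it remains decidable when finitely many relations are imposed on the generators, and whether the free systems can be recognized among familiar objects. For associativity, the answers are classical: terms are compared by dropping the brackets, a finitely presented semigroup may have an undecidable word problem, and free semigroups consist of words. These questions tend to be much harder when the identity duplicates a variable, as left self-distributivity does~\cite{Book}.

The \emph{central duplication} identity
\begin{equation}\tag{$CD$}
x(yz)=(xy)(yz)
\end{equation}
was introduced by Dehornoy~\cite{Deh} as a test for his method of geometry monoids (see~\cite{DvO} for a general account). The systems that obey it are called \emph{CD-systems}. Dehornoy proved that the word problem of $(CD)$ is decidable, the space used for terms of size~$n$ being bounded by a tower of exponentials of height~$2^n$. He also realized the free CD-system of rank~$1$ inside a coset space of a group given by an infinite presentation. He indicated, without details, that the construction extends to higher ranks, and he noted the lack of natural examples. We know of no later improvement of these results.

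Our purpose is to answer the three questions above for $(CD)$. The starting point is that a natural example does exist, namely the ordinals. For $\xi>0$, let $\lambda(\xi)$ be the last exponent in the Cantor normal form of~$\xi$. We shall establish:

\begin{mainprop}
(i) The word problem of $(CD)$, in any number of variables, is solvable in linear time by a deterministic multitape Turing machine.

(ii) This problem is complete for uniform $\NC$ (alternating logarithmic time) under $\AC$ many-one reductions, and so is its restriction to one variable. In particular, it is solvable in logarithmic space.

(iii) The uniform word problem for finitely presented CD-systems is solvable in polynomial time, and it is P-complete.

(iv) Let $X$ be a nonempty set. For $a:[0,\alpha]\to X$ and $b:[0,\beta]\to X$ with $\alpha,\beta<\varepsilon_0$, define $a*b:[0,\alpha+\omega^\beta]\to X$ by
\[
(a*b)(\xi)=a(\xi)\ \text{ for }\xi\le\alpha,\qquad (a*b)(\xi)=b(\lambda(\xi))\ \text{ for }\xi>\alpha.
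\]
Then $*$ obeys $(CD)$, and the mappings with domain $\{0\}$ are a basis of a free CD-system. In particular, the free CD-system of rank~$1$ is $\varepsilon_0$ with $\alpha*\beta=\alpha+\omega^\beta$.
\end{mainprop}

The proofs use neither the geometry monoid nor the results of~\cite{Deh}, but several ingredients have antecedents. Denoting the ordinals below $\varepsilon_0$ by binary trees is classical, see~\cite{DR}, and algorithms for notations in normal form are studied in~\cite{MV}. Transfinite words realize the free algebras for the laws of concatenation and $\omega$-power~\cite{BC}. Like the Polish Algorithm for self-distributivity \cite[Chap.~IX]{Book}, our linear algorithm acts at the first discrepancy between two Polish expressions, but it erases instead of expanding. The results closest to~(ii) are the $\NC$ bounds for isomorphism~\cite{Bu2} and for bisimulation~\cite{GGL} of trees. As in~\cite{GGL}, we work with a tree of pairs of nodes; the additional difficulty here is that a subtree may be absorbed by its neighbours. Finally, (iii) follows the method of embedding partial algebras, due to Evans~\cite{Ev}; see~\cite{Bur,Ko} for its use in obtaining polynomial bounds.

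There are five sections. Point~(iv) is proved in Sec.~1, and the linear algorithm is deduced from it in Sec.~2. In Sec.~3, we show how to compare two sums of powers of~$\omega$ while making little use of certain prescribed comparisons between exponents. This is the main step towards~(ii), whose proof is completed in Sec.~4. Finitely presented systems are treated in Sec.~5.

\section{Coloured ordinals}

Fix a nonempty set $X$ of variables, and let $F_X$ be the free CD-system based on~$X$. Two terms are \emph{CD-equivalent} if they represent the same element of~$F_X$. The size $|t|$ of a term $t$ is its number of occurrences of variables. In any binary system, we put
\[
a[c_1,\dots,c_k]=(\cdots((ac_1)c_2)\cdots)c_k,
\]
and we write $a\sqsubset b$ (iterated left division) if $b$ has this form with $k\ge1$. Each term has a unique expression $x[t_1,\dots,t_k]$ with $x\in X$ and $k\ge0$.

\begin{lem}\label{absorb}
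In a CD-system, $c\sqsubset b$ implies $(ac)b=ab$ for every~$a$.
\end{lem}

\begin{proof}
Write $b=c[d_1,\dots,d_k]$ and use induction on~$k$. The case $k=1$ is $(CD)$. Otherwise, we have $b=b'd_k$ with $b'=c[d_1,\dots,d_{k-1}]$, and $(ac)b=((ac)b')b=(ab')b=ab$.
\end{proof}

A \emph{word} will mean a sequence of elements of $X$ indexed by a well-ordered set, taken up to isomorphism. We write $u<v$ if $u$ is a proper prefix of~$v$. We write $u\perp v$ if $u$ and $v$ are not comparable for this order, that is, if they differ at some common position. Define $\cmp(u,v)$ to be $-1$, $0$, $1$, or $\perp$, according as $u<v$, $u=v$, $u>v$, or $u\perp v$ holds. The same notation is used for comparing ordinals. Concatenation satisfies
\begin{equation}\label{cancel}
\cmp(wu,wv)=\cmp(u,v),\qquad u\perp v\ \Longrightarrow\ uu'\perp vv'.
\end{equation}
As for the last exponent, we have, for $\xi>0$ and all $\alpha,\beta$,
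\begin{equation}\label{last}
\lambda(\alpha+\xi)=\lambda(\xi),\qquad \lambda(\omega^\beta)=\beta,\qquad \lambda\bigl((\alpha,\alpha+\omega^\beta]\bigr)=[0,\beta].
\end{equation}

\begin{defn}
A \emph{coloured ordinal} is a word $b:[0,\beta]\to X$ with $\beta<\varepsilon_0$. We then put $o(b)=\beta$, and we let $E(b)$ be the word $(b(\lambda(\xi)))_{0<\xi\le\omega^\beta}$. For coloured ordinals $a,b$, we define $a*b$ to be the concatenation $aE(b)$.
\end{defn}

By~\eqref{last}, this is the operation described in the introduction. For instance, if $x,y,z$ are one-letter words, we find $x*(y*z)=xy^\omega z$ and $(x*y)*(y*z)=xyy^\omega z$, which is the same word.

\begin{lem}\label{E}
Let $b,c$ be coloured ordinals.

(i) We have $\cmp(E(c),E(b))=\cmp(c,b)$.

(ii) If $c<b$ holds, we have $E(c)E(b)=E(b)$.
\end{lem}

\begin{proof}
Put $\beta=o(b)$ and $\gamma=o(c)$. If $c<b$ holds, then $\omega^\gamma<\omega^\beta$, and $E(c)<E(b)$ follows. If $b$ and $c$ differ at~$\eta$, then $E(b)$ and $E(c)$ differ at the index~$\omega^\eta$. This gives~(i).

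For (ii), the word $E(c)E(b)$ is indexed by $(0,\omega^\gamma+\omega^\beta]=(0,\omega^\beta]$. Its letter at $\xi\le\omega^\gamma$ is $c(\lambda(\xi))=b(\lambda(\xi))$, and its letter at $\omega^\gamma+\xi$, for $\xi>0$, is $b(\lambda(\xi))=b(\lambda(\omega^\gamma+\xi))$.
\end{proof}

As $b<b*c$ always holds, we deduce $aE(b)E(b*c)=aE(b*c)$: coloured ordinals form a CD-system. Let $\bar t$ be the value of the term $t$ when each variable is interpreted by the corresponding one-letter word. We abbreviate $E(\bar t)$ and $o(\bar t)$ to $E(t)$ and $o(t)$. For $t=x[t_1,\dots,t_k]$, we have
\begin{equation}\label{eval}
\bar t=xE(t_1)\cdots E(t_k),\qquad o(t)=\omega^{o(t_1)}+\dots+\omega^{o(t_k)}.
\end{equation}

\begin{prop}\label{free}
Let $s,t$ be terms. Then $s=t$ holds in $F_X$ if and only if $\bar s=\bar t$ holds, and $s\sqsubset t$ holds in $F_X$ if and only if $\bar s<\bar t$ holds.
\end{prop}

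\begin{proof}
The conditions are necessary, since $*$ obeys $(CD)$ and $a<a*b$ always holds. For the converse, we use induction on $|s|+|t|$. Assume $\bar s\le\bar t$. The first letters agree, so we can write $s=x[s_1,\dots,s_k]$ and $t=x[t_1,\dots,t_m]$. For $1\le i\le k+1$ and $1\le j\le m+1$, put
\[
U_i=E(s_i)\cdots E(s_k),\qquad V_j=E(t_j)\cdots E(t_m).
\]
We claim that, for every $a$ in $F_X$,
\begin{align*}
U_i=V_j&\ \Longrightarrow\ a[s_i,\dots,s_k]=a[t_j,\dots,t_m],\\
U_i<V_j&\ \Longrightarrow\ a[s_i,\dots,s_k]\sqsubset a[t_j,\dots,t_m].
\end{align*}
The case $i=j=1$, $a=x$ is the desired result.

We prove the claim by decreasing induction on $i+j$. It is clear for $i=k+1$. Otherwise $U_i\le V_j$ forces $j\le m$, and $\bar s_i$, $\bar t_j$ are comparable by~\eqref{cancel} and Lemma~\ref{E}(i).

Assume $\bar s_i=\bar t_j$. Then $s_i=t_j$ holds in $F_X$ by the main induction hypothesis, and we have $\cmp(U_{i+1},V_{j+1})=\cmp(U_i,V_j)$. We apply the claim for $(i+1,j+1)$ to~$as_i$.

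Assume $\bar s_i<\bar t_j$. Lemma~\ref{E}(ii) gives $V_j=E(s_i)V_j$, whence $\cmp(U_{i+1},V_j)=\cmp(U_i,V_j)$. The main induction hypothesis gives $s_i\sqsubset t_j$, whence $(as_i)t_j=at_j$ by Lemma~\ref{absorb}. We apply the claim for $(i+1,j)$ to~$as_i$.

For $\bar s_i>\bar t_j$, we symmetrically apply the claim for $(i,j+1)$ to~$at_j$.
\end{proof}

So the one-letter words generate a copy of~$F_X$. When $X$ is a singleton, a coloured ordinal $a$ is determined by $o(a)$, and we obtain:

\begin{cor}\label{rankone}
The set $\varepsilon_0$ with $\alpha*\beta=\alpha+\omega^\beta$ is a free CD-system based on~$\{0\}$. Its iterated left division is the usual well-ordering.
\end{cor}

\begin{proof}
It remains to see that $0$ generates~$\varepsilon_0$. If $0<\alpha<\varepsilon_0$ has Cantor normal form $\omega^{\beta_1}+\dots+\omega^{\beta_k}$, then $\alpha=0[\beta_1,\dots,\beta_k]$ holds, with all $\beta_i<\alpha$.
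\end{proof}

In particular, the linear order constructed in \cite[Sec.~4]{Deh} is a well-ordering of type~$\varepsilon_0$.

\section{The erasing algorithm}

From now on, terms are written as strings in right Polish notation: the product of $s$ and $t$ is $st\bu$, so $x[t_1,\dots,t_k]$ is $xt_1\bu\cdots t_k\bu$. Call \emph{excess} of a string its number of variables minus its number of letters~$\bu$. A string is a term if and only if it has excess~$1$ and all its nonempty prefixes have positive excess. Hence the right operand of a letter $\bu$ is the shortest string of excess~$1$ that ends just before it. Also, the prefixes of $x[t_1,\dots,t_k]$ that are terms are the $x[t_1,\dots,t_i]$. Thus, if the term $s$ is a proper prefix of the term~$t$, then $\bar s<\bar t$ holds, and $s$ is followed in $t$ by a variable.

\begin{defn}
Let $s,t$ be terms, neither of which is a prefix of the other, and let $p$ be their longest common prefix. If $p$ is followed by a variable in both, we say that $s$ and $t$ \emph{clash}. Otherwise, $p$ is followed by $\bu$ in exactly one of them, say in~$s$. Write $s=p_0r\bu q$, where $p=p_0r$ and $r$ is the right operand of this letter~$\bu$. \emph{Erasing} replaces $s$ with the term $s'=p_0q$, and leaves $t$ unchanged.
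\end{defn}

The term $s'$ need not be CD-equivalent to~$s$. What is preserved is its position relative to~$t$.

\begin{lem}\label{erase}
(i) If $s$ and $t$ clash, we have $\bar s\perp\bar t$.

(ii) If erasing transforms $(s,t)$ into $(s',t)$, we have $\cmp(\bar s',\bar t)=\cmp(\bar s,\bar t)$. If, moreover, $\bar s\ge\bar t$ holds, we have $\bar s'=\bar s$.
\end{lem}

\begin{proof}
We use induction on $|s|$. Write $s=x[s_1,\dots,s_k]$ and $t=y[t_1,\dots,t_m]$. For $x\ne y$, the terms clash and $\bar s\perp\bar t$ is clear. Otherwise, there is a least $i\le\min(k,m)$ such that the strings $s_i$ and $t_i$ are distinct, and the first discrepancy lies within $s_i\bu$ and~$t_i\bu$. Put
\[
W=xE(s_1)\cdots E(s_{i-1}),\quad U=E(s_{i+1})\cdots E(s_k),\quad V=E(t_i)\cdots E(t_m),
\]
so that $\bar s=WE(s_i)U$ and $\bar t=WV$. Every coloured ordinal $c<\bar t_i$ satisfies $E(c)V=V$, and therefore
\begin{equation}\label{small}
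\cmp(WE(c)U,\bar t)=\cmp(U,V),\qquad U\ge V\ \Longrightarrow\ WE(c)U=WU.
\end{equation}

Suppose first that one of $s_i,t_i$ is a prefix of the other. Then there is no clash. In the situation of~(ii), the shorter term is~$s_i$, and erasing removes $s_i\bu$. So we have $\bar s_i<\bar t_i$ and $\bar s'=WU$, and \eqref{small} gives both assertions.

Otherwise, the first discrepancy is that of $s_i$ and~$t_i$. If it is a clash, the induction hypothesis gives $\bar s_i\perp\bar t_i$, whence $\bar s\perp\bar t$ by Lemma~\ref{E}(i) and~\eqref{cancel}. In the situation of~(ii), erasing transforms $(s_i,t_i)$ into some pair $(s_i',t_i)$, and we have $\bar s'=WE(s_i')U$. By induction hypothesis, $\cmp(\bar s_i,\bar t_i)$ and $\cmp(\bar s_i',\bar t_i)$ have the same value. If this value is~$\perp$, both $\bar s$ and $\bar s'$ are incomparable with~$\bar t$. If it is $0$ or~$1$, the induction hypothesis gives $\bar s_i'=\bar s_i$, whence $\bar s'=\bar s$. If it is~$-1$, we apply \eqref{small} to $c=\bar s_i$ and to $c=\bar s_i'$.
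\end{proof}

\begin{prop}
A deterministic multitape Turing machine computes $\cmp(\bar s,\bar t)$ in linear time. Hence both equality and iterated left division in $F_X$ are decidable in linear time.
\end{prop}

\begin{proof}
Erase as long as possible. The terms get shorter, so the process ends, either with a clash, or with one term being a prefix of the other. In each case the value of $\cmp$ is known for the final pair, and, by Lemma~\ref{erase}, it is the value for the initial pair.

We use three stacks $P,S,T$, the current terms being $PS$ and $PT$. The top of $P$ is its right end, and the tops of $S$ and $T$ are their left ends. Initially $P$ is empty. As long as $S$ and $T$ begin with the same letter, we remove it from both and push it on~$P$. To erase in the first term, we remove $\bu$ from~$S$, and we move the operand $r$ from $P$ to~$T$, one letter at a time; a unary counter for the excess tells us when to stop. Erasing in the second term is symmetric.

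Let $n$ be the length of the input. Whenever a string $r$ leaves~$P$, one copy of $r\bu$ disappears from the pair of terms. So at most $n$ symbols ever leave~$P$, and at most $2n$ symbols ever enter it. The running time is therefore $O(n)$. This count remains valid when variables are written with binary indices, the lengths being measured in tape symbols.
\end{proof}

\section{Comparison matrices}

Erasing is a sequential process. To obtain a parallel algorithm, we return to~\eqref{eval}, and construct a small expression that compares two sums of powers of $\omega$ in terms of the comparisons between their exponents.

All circuit classes are DLOGTIME-uniform. A function belongs to a class if its output has polynomial length and its bits are computable within that class. We have $\AC\subseteq\TC\subseteq\NC$, these classes are closed under composition, and $\TC$ corresponds to first-order logic with counting~\cite{BIS}. Three known facts will be used.

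\begin{itemize}
\item[(F1)] On inputs of length $N$, each output bit of an $\NC$ function is the value of a complete binary NOR formula of depth $O(\log N)$, whose leaves are constants, input bits, or negated input bits. The label of a leaf is computable in time $O(\log N)$ from $N$, the index of the output bit, and the address of the leaf. This is the usual normal form for alternating logarithmic time~\cite{BIS,Bu1}, a level of AND gates above a level of OR gates being rewritten as two levels of NOR gates.
\item[(F2)] Iterated addition, iterated multiplication, and division of integers are in~$\TC$. They are in $\AC$ when their arguments occupy only polylogarithmically many bits~\cite{HAB}.
\item[(F3)] The value of a closed, fully bracketed expression over a fixed finite algebra is computable in $\NC$ (\cite{Bu1}, see also~\cite{Lo}).
\end{itemize}

\begin{defn}
Let $(\alpha_1,\dots,\alpha_k)$ and $(\beta_1,\dots,\beta_m)$ be sequences of ordinals, with $k,m\ge0$. Their \emph{comparison matrix} is the $k\times m$ matrix $M$ with entries $M_{ij}=\cmp(\alpha_i,\beta_j)$. Its \emph{value} is
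\[
\val(M)=\cmp(\omega^{\alpha_1}+\dots+\omega^{\alpha_k},\ \omega^{\beta_1}+\dots+\omega^{\beta_m}).
\]
\end{defn}

\begin{lem}\label{value}
The value depends on $M$ only, and not on the sequences that realize it.
\end{lem}

\begin{proof}
This is clear if $k$ or $m$ is zero. Otherwise, delete the first row if $M_{11}=-1$, the first column if $M_{11}=1$, and both if $M_{11}=0$. The value is unchanged, because ordinal addition is left cancellative and $\alpha<\beta$ implies $\omega^\alpha+\omega^\beta=\omega^\beta$. We conclude by induction.
\end{proof}

Say that an entry of a sequence of ordinals \emph{survives} if no later entry is larger. The surviving entries are the exponents of the Cantor normal form of the associated sum. So $\val(M)$ is obtained by comparing the two surviving subsequences lexicographically. Deleting entries that do not survive leaves these subsequences unchanged.

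The main point is that a matrix can be reduced to a small one without looking at some of its entries.

\begin{lem}\label{kernel}
Assume that at most $K$ rows and at most $K$ columns of a comparison matrix $M$ are declared \emph{heavy}, with $K\ge2$, and that the entries lying both in a heavy row and in a heavy column are hidden. From $K$, the heavy rows and columns, and the visible entries, one can select in $\TC$ at most $3K^2$ rows and $3K^2$ columns, so that the corresponding submatrix of $M$ has the value $\val(M)$.
\end{lem}

\begin{proof}
Call the other rows and columns \emph{light}. We choose sequences realizing $M$ in which identical rows have equal ordinals, and so have identical columns. This is possible: replace each $\alpha_i$ with the least $\alpha_{i'}$ that gives the same row, and then treat the columns likewise. Now $\alpha_i<\alpha_{i'}$ holds if and only if $M_{ij}<M_{i'j}$ holds for some~$j$.

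Say that a light row $i$ is \emph{matched} if $M_{ij}=0$ holds for some light column~$j$. Say that a pair of rows is \emph{readable} if both are light, or if one of them is matched. For a readable pair $\{i,i'\}$, the visible entries give $\cmp(\alpha_{i'},\alpha_i)$. Indeed, two light rows are entirely visible, and, if $i$ is matched by the light column~$j$, the answer is~$M_{i'j}$. The same definitions and remarks apply to columns. We proceed in three steps.

\emph{Step 1.} Delete, simultaneously, every row $i$ that belongs to a readable pair $\{i,i'\}$ with $i<i'$ and $\alpha_i<\alpha_{i'}$, and do the same for columns. The deleted ordinals do not survive, so the value is unchanged. The remaining rows have the following properties, and so have the remaining columns:
\begin{itemize}
\item[(a)] the ordinals of the light rows form a nonincreasing sequence;
\item[(b)] the ordinal of a matched row is at most every earlier ordinal and at least every later one, heavy rows included.
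\end{itemize}

\emph{Step 2.} For each ordinal $\gamma$, if $p$ remaining light rows and $q$ remaining light columns have the ordinal~$\gamma$, delete the first $\min(p,q)$ of each kind. These rows and columns are matched. By~(b), their ordinals survive, and deleting them does not affect the survival of the others. So the same terms are removed from the two Cantor normal forms. Such forms are compared at the largest exponent whose multiplicities differ, so the value is unchanged. Now, besides~(a), we have:
\begin{itemize}
\item[(c)] no light row has the same ordinal as a light column.
\end{itemize}

\emph{Step 3.} The remaining heavy rows cut the remaining light rows into at most $K+1$ blocks. Keep only the first $K+1$ rows of each block, and do the same for columns.

As deletions preserve (a) and~(c), it suffices to check that truncating one block of rows preserves the value. Let $i$ be its $(K+1)$st row. By~(a), the deleted ordinals are at most~$\alpha_i$. If some ordinal after the block exceeds~$\alpha_i$, none of them survives, and we are done. Otherwise, the first $K+1$ ordinals of the block survive, and the part $\sigma$ of the surviving subsequence that ends with $\alpha_i$ is the same before and after truncation. The sequence $\sigma$ has at least $K+1$ entries coming from light rows. By~(c), only heavy columns can carry these ordinals, and there are at most $K$ such columns. Hence $\sigma$ is not a prefix of the surviving subsequence for the columns, and the lexicographic comparison does not depend on what follows~$\sigma$.

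At most $K+(K+1)^2\le3K^2$ rows remain, and the same bound holds for columns. Each step is defined from the visible data by a first-order formula with counting, so the selection is in~$\TC$.
\end{proof}

By iterating this reduction, we obtain an expression in which the entries of large weight are seldom used.

\begin{lem}\label{local}
There exist a finite algebra $A$ with domain $\{-1,0,1\}$ and a constant $c$ with the following property. Given, in unary, positive integers $p,p_1,\dots,p_k$ and $q,q_1,\dots,q_m$ satisfying $\sum p_i<p$ and $\sum q_j<q$, one can construct in $\NC$ an expression over $A$ in variables $e_{ij}$ such that:

(i) for each $k\times m$ comparison matrix $M$, its value for $e_{ij}=M_{ij}$ is $\val(M)$;

(ii) the variable $e_{ij}$ occurs at most $\bigl(pq/(p_iq_j)\bigr)^c$ times.
\end{lem}

\begin{proof}
Put $K_r=2^{2^r}$, and let $R\ge0$ be minimal with $K_R>\max(p,q)$. Say that row $i$ is \emph{$r$-heavy} if $p_i>p/K_r$, and that column $j$ is $r$-heavy if $q_j>q/K_r$. There are fewer than $K_r$ of each kind. An entry is \emph{$r$-hidden} if its row and its column are both $r$-heavy. All entries are $R$-hidden, and at most one is $0$-hidden.

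An \emph{$r$-record} is a submatrix of $M$ with value $\val(M)$ and with at most $3K_r^2$ rows and columns, in which the $r$-hidden entries are masked, and each $r$-heavy row or column is tagged with its rank among the $r$-heavy rows or columns of~$M$. The entirely masked matrix is an $R$-record, and it depends on $k$ and $m$ only.

For $r<R$, the \emph{$r$th table} is indexed by the ranks of the $(r+1)$-heavy rows and columns of~$M$. It tells which of them are $r$-heavy, and it gives the entries that are $(r+1)$-hidden but not $r$-hidden. We code $r$-records and $r$th tables by bit strings whose length is a fixed power of~$K_r$, using two bits for each entry.

From an $(r+1)$-record and the $r$th table, we obtain an $r$-record: fill in the entries provided by the table, apply Lemma~\ref{kernel} with $K=K_r$, and update the tags. This is one $\TC$ function, applied to an input of length $K_r^{O(1)}$. By~(F1), each bit of the $r$-record is given by a formula of depth at most $c_02^r$, for a constant~$c_0$. Substitute these formulas into one another. Each bit of the $0$-record is then given by a formula of depth $O(2^R)$, in which the bits of the $r$th table lie at depth at most $c_02^{r+1}$, and therefore occur at most $K_r^{2c_0}$ times.

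The $0$-record has a fixed number of bits. Together with the $0$-hidden entry, if there is one, these bits determine $\val(M)$. Let $A$ have as operations this last function, the constants, the Boolean connectives, and the two functions that extract the bits of an entry, all extended arbitrarily where undefined. We obtain an expression satisfying~(i), in which the $0$-hidden entry occurs once (a constant takes its place if there is none). Any other entry $e_{ij}$ appears in exactly one table, say the $r$th one, so it occurs at most $K_r^c$ times for a suitable constant~$c$. As it is not $r$-hidden, we have $K_r\le pq/(p_iq_j)$, which gives~(ii).

It remains to check that the construction is in~$\NC$. The nodes of the expression have addresses of length $O(2^R)=O(\log(p+q))$. Given an address, we follow it through the formulas for $r=0,1,\dots$ successively. By~(F1), this takes time $\sum_rO(2^r)=O(\log(p+q))$. If we reach a bit of a table or of the $R$-record, it is either a constant or a bit of a variable $e_{ij}$, and we identify it from the weights by counting. So the set of addresses and their labels are computable in~$\NC$, and writing out the expression amounts to sorting its symbols, which is in~$\TC$.
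\end{proof}

\section{Parallel complexity}

We now view the term $x[t_1,\dots,t_k]$ as a planar tree whose root is labelled $x$ and has the children $t_1,\dots,t_k$. The nodes are the occurrences of variables, and we use the same name for a node and for the term that hangs from it. In the Polish string, variables behave as opening brackets and the letters $\bu$ as closing ones, so depths, sizes, and the ancestor relation are computable in~$\TC$.

\begin{defn}
For terms $s,t$, let $\Pi(s,t)$ be the tree of all pairs $(u,v)$, where $u$ is a node of~$s$ and $v$ is a node of~$t$ with the same depth. The parent of $(u,v)$ is the pair of the parents.
\end{defn}

\begin{lem}\label{ordinals}
The value $\cmp(o(s),o(t))$ is computable in $\NC$.
\end{lem}

\begin{proof}
For $z=(u,v)$ in $\Pi(s,t)$, put $w(z)=|u|\,|v|$ and $\val(z)=\cmp(o(u),o(v))$. By~\eqref{eval}, the values of the children of $z$ form a comparison matrix whose value is $\val(z)$. Apply Lemma~\ref{local} to the sizes of $u$, of~$v$, and of their children. We obtain an expression $H_z$ for $\val(z)$, whose variables are the children of~$z$, a child $z'$ occurring at most $(w(z)/w(z'))^c$ times. All these expressions are constructed in parallel.

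Define inductively $H_z^*$ to be the closed expression obtained from $H_z$ by replacing each variable $z'$ with~$H^*_{z'}$. Its value is $\val(z)$. For $y$ in the subtree rooted at~$z$, let $N(z,y)$ be the number of copies of $H_y$ used in~$H_z^*$. This is the product of the numbers of occurrences along the path from $z$ to~$y$. The bounds telescope, giving
\[
N(z,y)\le(w(z)/w(y))^c\le(|s|\,|t|)^c.
\]
If $n_y$ is the number of symbols of $H_y$ other than variables, the length of $H_z^*$ is $\sum_yN(z,y)\,n_y$. So this length is polynomially bounded, and it is computable in $\NC$ by~(F2).

Let $\rho$ be the root. By~(F3), it suffices to write out $H_\rho^*$ in~$\NC$. A copy of $H_y$ in $H^*_\rho$ is specified by choosing, for each edge $(z,z')$ on the path from $\rho$ to~$y$, one occurrence of $z'$ in~$H_z$. Code these choices in mixed radix by an integer less than $N(\rho,y)$; by~(F2), all digits can be recovered in parallel. A symbol of $H_\rho^*$ is thus specified by~$y$, such an integer, and a symbol of $H_y$ other than a variable. The number of symbols before it is the sum, over the nodes $z$ of the path, of the length after substitution of the part of $H_z$ that precedes the chosen occurrence (the chosen symbol, for $z=y$). This is an iterated sum of known numbers. There are polynomially many specifications, and we treat them in parallel.
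\end{proof}

Colours are easily added. If $u$ is the $i$th child of the node $x[u_1,\dots,u_k]$, let $I(u)$ be the interval of ordinals
\[
I(u)=\bigl(o(x[u_1,\dots,u_{i-1}]),\ o(x[u_1,\dots,u_i])\bigr].
\]
Say that a pair in $\Pi(s,t)$ is \emph{active} if $I(u)$ meets $I(v)$ for every pair $(u,v)$, other than the root, on the path from the root to that pair (the latter included).

\begin{lem}\label{active}
The words $\bar s$ and $\bar t$ are comparable if and only if the two nodes of each active pair have the same label.
\end{lem}

\begin{proof}
Write $s=x[s_1,\dots,s_k]$ and $t=y[t_1,\dots,t_m]$. By induction, it suffices to show that $\bar s,\bar t$ are comparable if and only if $x=y$ holds and $\bar s_i,\bar t_j$ are comparable whenever $I(s_i)$ meets $I(t_j)$.

The common positions of $\bar s$ and $\bar t$ are $0$ and the elements of the sets $J=I(s_i)\cap I(t_j)$. For $\xi\in J$, we have $\bar s(\xi)=\bar s_i(\lambda(\xi))$ and $\bar t(\xi)=\bar t_j(\lambda(\xi))$. Assume that $J$ is nonempty. It has the same right end as one of the two intervals, say $I(s_i)=(\alpha,\alpha+\omega^\beta]$, where $\beta=o(s_i)$. Then $J=(\eta,\alpha+\omega^\beta]$ with $\alpha\le\eta<\alpha+\omega^\beta$, which implies $\alpha+\omega^\beta=\eta+\omega^\beta$. By~\eqref{last}, we have $\lambda(J)=[0,\beta]$, and $J\subseteq I(t_j)$ gives $\beta\le o(t_j)$. So $\bar s$ and $\bar t$ agree on $J$ exactly when $\bar s_i$ and $\bar t_j$ agree at all their common positions.
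\end{proof}

For the lower bound, we simulate Boolean gates by terms in one variable~$x$. Say that a pair of such terms $(a_0,a_1)$ \emph{codes~$0$} if $o(a_0)=o(a_1)$, and that it \emph{codes~$1$} if $o(a_0)<o(a_1)$. Thus the pairs
\begin{equation}\label{base}
\bigl(x(xx),\,x(xx)\bigr)\qquad\text{and}\qquad\bigl((xx)x,\,x(xx)\bigr),
\end{equation}
whose ordinals are $(\omega,\omega)$ and $(2,\omega)$, code $0$ and $1$ respectively.

\begin{lem}\label{gate}
Assume that $(a_0,a_1)$ and $(b_0,b_1)$ code two bits. Put $c_e=x[b_ea_e,\,b_e]$ for $e=0,1$, and
\[
d_0=x[c_0,\,x,\,c_1x],\qquad d_1=x[c_0x,\,c_1x].
\]
Then $(d_0,d_1)$ codes the NOR of these bits.
\end{lem}

\begin{proof}
Put $\gamma_e=o(c_e)$. We have $\gamma_e=f(o(a_e),o(b_e))$, where $f(\alpha,\beta)=\omega^{\beta+\omega^\alpha}+\omega^\beta$. This sum is in Cantor normal form, and $f$ is strictly increasing in each argument. So $(c_0,c_1)$ codes the disjunction of the two bits. As $\gamma_0\le\gamma_1$ holds, we find
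\[
o(d_0)=\omega^{\gamma_1+1},\qquad o(d_1)=\omega^{\gamma_0+1}+\omega^{\gamma_1+1}.
\]
These ordinals are equal for $\gamma_0<\gamma_1$, and the first is smaller for $\gamma_0=\gamma_1$.
\end{proof}

\begin{prop}
The word problem of $(CD)$ belongs to $\NC$. Its restriction to one variable is $\NC$-hard under $\AC$ many-one reductions.
\end{prop}

\begin{proof}
By Proposition~\ref{free}, $s$ and $t$ are CD-equivalent if and only if $o(s)=o(t)$ holds and $\bar s,\bar t$ are comparable. Using Lemma~\ref{ordinals}, compare in parallel the ordinals of all subterms of $s$ with those of all subterms of~$t$. Two nonempty intervals $(\alpha,\alpha']$ and $(\beta,\beta']$ meet if and only if $\alpha<\beta'$ and $\beta<\alpha'$ hold. So the condition of Lemma~\ref{active} is first-order in the computed data, and the problem is in~$\NC$.

Let $L$ be a language in $\NC$. For an input of length~$n$, (F1) gives a complete NOR formula of depth $h=O(\log n)$ whose value is $0$ exactly when the input is in~$L$. Attach the appropriate pair of~\eqref{base} to each leaf, and apply Lemma~\ref{gate} at each gate. By Corollary~\ref{rankone}, the two terms attached to the root are CD-equivalent exactly when the input is in~$L$.

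To see that this reduction is in $\AC$, consider the Polish strings
\[
c_e=x\,b_e\,a_e\,\bu\,\bu\,b_e\,\bu,\qquad
d_0=x\,c_0\,\bu\,x\,\bu\,c_1\,x\,\bu\,\bu,\qquad
d_1=x\,c_0\,x\,\bu\,\bu\,c_1\,x\,\bu\,\bu.
\]
Both $d_0$ and $d_1$ consist of the six blocks $b_0,a_0,b_0,b_1,a_1,b_1$, in the same places, and of $15$ further symbols. Hence all terms attached at height $g$ have length $L_g=8\cdot6^g-3$. A symbol of either output term is specified by $O(\log n)$ bits: at most $h$ digits that select nested blocks, followed by the choice of one of the $15$ further symbols (one of $5$ symbols at a leaf). The digits determine the node of the formula and the member of its pair, so the symbol can be computed by~(F1). Its position is a sum of $O(\log n)$ numbers $iL_g+j$ with $i,j$ bounded, and this is computable in $\AC$ by~(F2).
\end{proof}

\section{Finitely presented systems}

In the \emph{uniform word problem}, we are given a finite set of generators, a finite set $\mathcal R$ of pairs of terms, and two terms $s,t$. The question is whether $s=t$ holds in the CD-system presented by~$\mathcal R$. Ordinals are no longer available, as $\sqsubset$ may have cycles. We shall see that applying Lemma~\ref{absorb} to the subterms of the data is sufficient. Below, $u\simeq v$ means that $u$ and $v$ are both undefined, or both defined and equal.

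\begin{defn}
A \emph{partial CD-system} is a set $P$ with a partial binary operation and a transitive relation~$\prec$, not necessarily irreflexive, such that:
\begin{itemize}
\item[(A)] if $uc$ is defined, then $u\prec uc$ holds;
\item[(B)] if $uc$ is defined and $c\prec d$ holds, then $(uc)d\simeq ud$ holds.
\end{itemize}
\end{defn}

\begin{lem}\label{embed}
Every finite partial CD-system embeds in a CD-system, by an injection that preserves the defined products.
\end{lem}

\begin{proof}
Assume that $ab$ is undefined in~$P$. We first extend $P$ to a partial CD-system $P'=P\cup\{e\}$ in which $ab$ is defined.

Let $C$ be the class of $a$ for the equivalence relation generated by the pairs $(u,uc)$ with $uc$ defined and $c\prec b$. By (B) and transitivity, we have
\begin{equation}\label{class}
ud\simeq ad\qquad\text{for $u\in C$, whenever $d=b$ or $b\prec d$ holds.}
\end{equation}
In particular, $ub$ is undefined for all $u\in C$. Put $ub=e$ for all these~$u$; then \eqref{class} remains true. Next, for each $d\in P$ such that $b\prec d$ holds and $ad$ is now defined, put $ed=ad$. No other product is added, so $e$ is never a right factor.

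Let $\prec'$ be the transitive relation generated by~$\prec$, the pairs $(u,e)$ with $u\in C$, and the pairs $(e,ed)$ with $ed$ defined. Then (A) holds in~$P'$. If $ed$ lies in~$P$, then $ed=ud$ is a product of $P$ for each $u\in C$ by~\eqref{class}, so $u\prec ed$ already holds. Hence $e$ can be removed from any chain joining two elements of~$P$, and $\prec'$ coincides with $\prec$ on~$P$.

To check (B), assume that $uc$ is defined in $P'$ and that $c\prec'd$ holds. Then $c$ lies in~$P$. For $d=e$, both sides of (B) are undefined, so we may assume $d\in P$, hence $c\prec d$. There are three cases.
\begin{itemize}
\item[--] The product $uc$ is defined in~$P$. For $d\ne b$, the products $(uc)d$ and $ud$ are as in~$P$. For $d=b$, either $u$ and $uc$ both lie in~$C$, and the two products are~$e$, or neither does, and the two products are as in~$P$.
\item[--] We have $u\in C$ and $c=b$. Then $b\prec d$ holds, and \eqref{class} gives $(uc)d\simeq ed\simeq ad\simeq ud$.
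\item[--] We have $u=e$, $b\prec c$, and $ec=ac$. Then $b\prec d$ holds. The first two cases, applied to~$a$, give $(ac)d\simeq ad$, whence $(ec)d\simeq ad\simeq ed$.
\end{itemize}
So $P'$ is a partial CD-system.

Repeat the construction, arranging that each pair of elements is eventually treated. The union of the resulting chain satisfies (A) and~(B), and its operation is everywhere defined. It obeys $(CD)$, since (A) gives $y\prec yz$, and then (B) gives $(xy)(yz)=x(yz)$.
\end{proof}

\begin{prop}
The uniform word problem for finitely presented CD-systems is P-complete under logarithmic space reductions.
\end{prop}

\begin{proof}
Let $S$ be the presented system. Let $Q$ consist of the generators and of all subterms of $s$, of~$t$, and of the terms in~$\mathcal R$. Consider the least binary relations $\approx$, $\prec$ and ternary relation $\mu$ on $Q$ that satisfy the following conditions:
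\begin{itemize}
\item[--] $\approx$ is an equivalence relation including $\mathcal R$, and $\prec$ is transitive;
\item[--] $\prec$ and $\mu$ are preserved when an argument is replaced with an $\approx$-equivalent one;
\item[--] $\mu(u,v,uv)$ holds whenever the term $uv$ lies in $Q$;
\item[--] $\mu(u,v,p)$ and $\mu(u,v,q)$ together imply $p\approx q$;
\item[--] $\mu(u,v,p)$ implies $u\prec p$;
\item[--] if $\mu(u,c,p)$ and $c\prec d$ hold, then each of $\mu(p,d,q)$, $\mu(u,d,q)$ implies the other.
\end{itemize}
These are Horn conditions with a bounded number of variables, and there are $O(|Q|^3)$ possible facts. So the three relations can be computed by saturation in polynomial time.

We claim that $s=t$ holds in $S$ if and only if $s\approx t$ holds. By Lemma~\ref{absorb}, the conditions are satisfied by equality, iterated left division, and the graph of the product in~$S$. Hence $s\approx t$ implies $s=t$ in~$S$. Conversely, $\mu$ and $\prec$ make $Q/{\approx}$ a finite partial CD-system. By Lemma~\ref{embed}, it embeds in a CD-system~$S'$. When each generator is interpreted by its class, every term of $Q$ evaluates in $S'$ to its own class. So the relations $\mathcal R$ hold in~$S'$, and $s=t$ in $S$ implies $s\approx t$.

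For hardness, we reduce the circuit value problem~\cite{La}, for circuits made of NOR gates. Take a generator~$x$, and two generators $g_0,g_1$ for each node $g$ of the circuit. If $g$ is an input, equate $(g_0,g_1)$ with the appropriate pair of~\eqref{base}. If $g$ is a gate, equate $(g_0,g_1)$ with the pair $(d_0,d_1)$ that Lemma~\ref{gate} builds from the generators of its two predecessors. All generators but $x$ can be eliminated successively, so the presented system is free of rank~$1$, and $(g_0,g_1)$ codes the value of~$g$. Thus $g_0=g_1$ holds at the output node if and only if the circuit has the value~$0$.
\end{proof}

\noindent\textbf{Remarks.} (i) Colours cannot be dispensed with in rank greater than~$1$. The ordinals satisfy $x[y,z,y,z]=x[z,y,y,z]$, as one checks by distinguishing the cases $y<z$, $y=z$, and $y>z$. This identity does not follow from $(CD)$, since its two sides evaluate to the distinct words $xyzyz$ and $xzyyz$. So the free CD-system of rank~$1$ generates a proper subvariety.

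(ii) The last proof applies without change when terms are given as directed acyclic graphs, with shared subterms. In that format, the word problem of $(CD)$ itself is P-complete, already in one variable.

\end{document}
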